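\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\sect}[1]{\refstepcounter{section}\bigskip\bigskip\centerline{\bf \S\thesection. #1}\nopagebreak\bigskip\noindent\ignorespaces}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathsf A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\mult}{\operatorname{mult}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{\bf\large TIAN'S ESTIMATE AT THE CRITICAL EXPONENT}
\smallskip
\centerline{\bf\large ON $\bf CP^2\#2\overline{CP^2}$ AND ON TORIC MANIFOLDS}

\sect{Introduction}
Let $(M,\omega)$ be a compact K\"ahler manifold of dimension $n$, and $G$ a compact group of automorphisms preserving $\omega$. Put $dd^c=\frac{\sqrt{-1}}{2\pi}\partial\overline\partial$, and let $P_G(M,\omega)$ be the set of $G$-invariant $\omega$-plurisubharmonic ($\omega$-psh) functions with supremum $0$. We omit $G$ when it is trivial. Tian's invariant $\alpha_G$ \cite{T} is the supremum of the $c$ for which
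$$I_G(c)=\sup_{\varphi\in P_G(M,\omega)}\int_Me^{-c\varphi}\omega^n$$
is finite. On a Fano manifold, $\alpha_G>\frac n{n+1}$ yields a K\"ahler-Einstein metric. Song \cite{S1} proved that $\alpha_G=\frac13$ on $CP^2\#2\overline{CP^2}$, for the group $G$ generated by the compact torus and the involution exchanging the two blown-up points. The invariant has since been computed on toric Fano manifolds \cite{S2} and for toric line bundles \cite{D,BJ}, and its finite-dimensional approximations stabilize on toric Fano manifolds \cite{JR}. In general it has an algebraic description \cite{CS,DZ}.

These results identify the exponent. In terms of
$$V_G(t)=\sup_{\varphi\in P_G(M,\omega)}\Vol\{\varphi<-t\},\qquad \Vol(K)=\int_K\omega^n,$$
they give $V_G(t)\le e^{-\alpha_Gt+o(t)}$, without control of the error. For functions of logarithmic growth on $\C^n$, that is, on $CP^n$, estimates at the critical exponent go back to P\'olya when $n=1$, and are due to Benelkourchi, Jennane and Zeriahi \cite{BJZ} in higher dimension. I know of no such result for general toric manifolds. In this paper we determine the error on all of them, and we show that it can be arbitrarily bad on other polarized manifolds.

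On Song's surface we obtain the exact constant, and no symmetry is needed. Blow up $CP^2$ at $[0,1,0]$ and $[0,0,1]$. As in \cite{S1}, let $\omega\in c_1(M)$ be the extension of $dd^c\log\Pi$, where
$$\Pi=(|Z_0|^2+|Z_1|^2+|Z_2|^2)(|Z_0|^2+|Z_1|^2)(|Z_0|^2+|Z_2|^2).$$

\begin{theorem}
On $CP^2\#2\overline{CP^2}$, both for Song's group $G$ and for the trivial group,
$$\lim_{t\to\infty}e^{t/3}V_G(t)=\lim_{c\uparrow1/3}(1-3c)I_G(c)=\frac{11}{5}\,\frac{\Gamma(1/3)^2}{\Gamma(2/3)}.$$
\end{theorem}

Now let $M$ be any compact toric manifold, with compact torus $T$ and invariant prime divisors $D_1,\dots,D_N$. Let $G$ be trivial, or a compact group containing $T$ as a normal subgroup. Let $\omega$ be any $G$-invariant K\"ahler form; its class need not be rational. The $G$-invariant divisors $\sum a_iD_i$, $a_i\ge0$, in the class $[\omega]$ form a compact polytope $\cD_G$. Let $w$ be the largest coefficient occurring in $\cD_G$. Let $\theta\in\{1,\dots,n\}$ be the largest number of divisors $D_i$ which have a common point and all have coefficient $w$ in a single member of $\cD_G$.

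\begin{theorem}
There is a constant $C$ such that for all $t\ge0$
$$C^{-1}(1+t)^{\theta-1}e^{-t/w}\le V_G(t)\le C(1+t)^{\theta-1}e^{-t/w}.$$
Moreover $I_G(c)$ is comparable to $(1-cw)^{-\theta}$ as $c\uparrow\alpha_G=1/w$, and
$$\sup_{\varphi\in P_G(M,\omega)}\int_M\frac{e^{-\alpha_G\varphi}}{(1+|\varphi|)^p}\,\omega^n<\infty\quad\text{if and only if}\quad p>\theta.$$
\end{theorem}

For example, in the anticanonical class with $G$ trivial, $(w,\theta)$ is $(3,1)$ on $CP^2\#2\overline{CP^2}$, $(2,2)$ on $CP^2\#3\overline{CP^2}$, and $(2,n)$ on $(CP^1)^n$. Applied to $\frac1k\log|s|^2$ with $s\in H^0(M,L^k)$, the theorem gives a sharp sublevel set estimate whose constant does not depend on $k$.

One might expect a bound $V(t)\le C(1+t)^{n-1}e^{-\alpha t}$ on every polarized manifold. This is false, and no other subexponential factor repairs it.

\begin{theorem}
Let $\ell$ be any function with $\ell(t)=o(t)$ as $t\to\infty$. There are a blow-up $M$ of $CP^2$ at $63$ points and an ample line bundle on $M$ such that, for every K\"ahler form in its first Chern class,
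$$\limsup_{t\to\infty}\,e^{\alpha t-\ell(t)}\,V(t)=\infty.$$
\end{theorem}

The polarization in Theorem 3 is not anticanonical. I do not know whether a polynomial factor suffices for the anticanonical class of every Fano manifold.

The first two theorems combine P\'olya's area inequality, Kiselman's minimum principle and the continuity theorem of Demailly and Koll\'ar. The third uses a family of surfaces in which a pseudoeffective threshold jumps on a dense set. Jumps of this kind, for nefness and volumes of real classes, were found by Lesieutre \cite{L} and by Pan and Shen \cite{PS}.

\sect{Partial means of psh functions}
We use the following standard facts.

\smallskip
(i) $P(M,\omega)$ is compact in $L^1$ \cite{GZ}.

(ii) If psh functions $u_\nu$ converge to $u$ in $L^1_{loc}$, and $e^{-c'u}$ is integrable near a compact set $K$, then $e^{-cu_\nu}\to e^{-cu}$ in $L^1(K)$ for $0<c<c'$ \cite[Theorem 0.2]{DK}.

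(iii) If $F(\tau,z)$ is psh on $\{\operatorname{Re}\tau>0\}\times\C^k$ and independent of $\operatorname{Im}\tau$, then $\inf_\tau F(\tau,z)$ is psh or identically $-\infty$ \cite{K}.

(iv) Every $\omega$-psh function is a decreasing limit of smooth strictly $\omega$-psh functions \cite{BK}. Averaging these over $G$, we see that $V_G$ and $I_G$ do not change if only smooth K\"ahler potentials are allowed.

\smallskip
If $\omega'$ is another K\"ahler form in the class $[\omega]$, then clearly
\begin{equation}\label{change}
V_{\omega'}(t)\ge C^{-1}V_\omega(t+C).
\end{equation}

Let $\Delta$ be the closed unit disc and $|\cdot|$ Lebesgue measure. Let $\cL(\C^n)$ consist of the psh functions $u\not\equiv-\infty$ with $u\le C(1+\sum\log^+|z_i|^2)$ for some $C$. We say that $u$ has \emph{degree at most $d$ in $z_i$} if, on each line parallel to the $z_i$-axis, either $u\equiv-\infty$ or $dd^cu$ has mass at most $d$. This holds if $u\le d\log^+|z_i|^2+O(1)$ on each such line.

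For $I\subset\{1,\dots,n\}$ with complement $J$, let $\A_Iu(z_J)$ be the mean of $u$ over the torus $\{|z_i|=2,\ i\in I\}$. It dominates the mean over the corresponding polydisc. Hence $\A_Iu\in\cL(\C^J)$, and it inherits the degree bounds of $u$. When $J$ is empty, it is a finite number.

For $v\in\cL(\C)$ and $\mu=dd^cv$, the Riesz representation reads
\begin{equation}\label{riesz}
v(\zeta)-\A v=\int\log\frac{|\zeta-a|^2}{\max(2,|a|)^2}\,d\mu(a).
\end{equation}
In particular, if $v$ has degree at most $d$, then
\begin{equation}\label{upper}
v(\zeta)\le\A v+2d\log(1+|\zeta|/2).
\end{equation}

\begin{lemma}\label{one}
If $v\in\cL(\C)$ has degree at most $d$, where $d>0$, then for all real $s$
$$|\{\zeta\in\Delta: v(\zeta)<\A v-s\}|\le4\pi e^{-s/d}.$$
\end{lemma}

\begin{proof}
Let $K$ be a compact subset of this set with positive area. Let $r\le1$ be its logarithmic capacity and $\sigma$ its equilibrium measure. We claim that for every $a\in\C$
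$$\int\log\frac{|\zeta-a|^2}{\max(2,|a|)^2}\,d\sigma(\zeta)\ge\log\frac{r^2}4.$$
For $|a|\le2$ this is Frostman's inequality $\int\log|\zeta-a|\,d\sigma\ge\log r$ \cite[Theorem 3.3.4]{R}. For $|a|>2$ the integrand is at least $\log\frac14$. Integrating \eqref{riesz} against $\sigma$ gives $-s\ge d\log(r^2/4)$. We conclude by P\'olya's inequality $|K|\le\pi r^2$ \cite[Theorem 5.3.5]{R}.
\end{proof}

\begin{lemma}\label{fubini}
Let $k\ge1$ and $\#I\le k$. Suppose that $u\in\cL(\C^n)$ has degree at most $d$ in each $z_i$, $i\in I$, and that $u\le b$ on $(2\Delta)^n$. Then for $t\ge0$
$$|\{z\in\Delta^n:u<-t\}|\le C(n,d,b)\,(1+t)^{k-1}e^{-t/d}\int_{\Delta^J}e^{-\A_Iu/d}.$$
\end{lemma}

\begin{proof}
For $I=\emptyset$ this is Chebyshev's inequality, so we may assume $\#I=k$. Fix $z_J$ with $\A_Iu(z_J)>-\infty$. We show by induction on $k$ that
$$F(s):=|\{z_I\in\Delta^I:u<\A_Iu-s\}|\le C(1+s^+)^{k-1}e^{-s/d}\qquad(s\in\R).$$
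The case $k=1$ is Lemma \ref{one}. For $k>1$ pick $i\in I$. Put $Y=\A_Iu-\A_iu$, a function on $\Delta^{I\setminus\{i\}}$, and $F'(r)=|\{Y>r\}|$. By Lemma \ref{one}, each slice in the variable $z_i$ has area at most $4\pi\min(1,e^{(Y-s)/d})$. Therefore
$$F(s)\le\frac{4\pi}d\int_{-\infty}^se^{(r-s)/d}F'(r)\,dr.$$
For $r\le0$ we use $F'(r)\le\pi^{k-1}$, and for $r>0$ we use the inductive hypothesis for $\A_iu$. This proves the bound on $F$. Finally take $s=t+\A_Iu(z_J)\le t+b$ and integrate over $z_J$.
\end{proof}

Apply the lemma to dilates of $u$, with $I=\{1,\dots,n\}$. It shows that if $u$ has degree at most $d$ in every variable, then $e^{-cu}\in L^1_{loc}(\C^n)$ for $c<1/d$.

\begin{lemma}\label{cont}
Let $u_\nu\to u$ in $L^1_{loc}$, with all functions in $\cL(\C^n)$. Suppose that $e^{-c'\A_Iu}\in L^1_{loc}(\C^J)$ and $0<c<c'$. Then for every bounded measurable $\chi\ge0$ with compact support in $\C^J$,
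$$\limsup_{\nu\to\infty}\int\chi\,e^{-c\A_Iu_\nu}\le\int\chi\,e^{-c\A_Iu}.$$
\end{lemma}

\begin{proof}
Pass to a subsequence realizing the upper limit. The psh functions $\A_Iu_\nu$ are locally uniformly bounded above. For $0<r<2$ they dominate the means of $u_\nu$ over $\{r<|z_i|<2,\ i\in I\}$, and these means converge in $L^1_{loc}(\C^J)$ to the corresponding mean of $u$. Hence a further subsequence of $\A_Iu_\nu$ converges in $L^1_{loc}$ to a psh function $m$. Letting $r\to2$ gives $m\ge\A_Iu$ almost everywhere. Now apply (ii) to $m$.
\end{proof}

The next lemma produces the power of $t$ in Theorem 2. It says that averaging in a few suitably chosen variables removes all the critical singularities. For a compact convex set $Q$, put $H_Q(z)=\max_{a\in Q}\sum a_i\log|z_i|^2$ on $(\C^*)^n$.

\begin{lemma}\label{select}
Let $Q\subset[0,w]^n$ be compact and convex, and suppose that no point of $Q$ has more than $\theta$ coordinates equal to $w$. Let $u\in\cL(\C^n)$ satisfy $u\le H_Q+O(1)$. Then there are a set $I$ with $\#I\le\theta$ and a number $c>1/w$ such that $e^{-c\A_Iu}\in L^1_{loc}(\C^J)$.
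\end{lemma}

\begin{proof}
By compactness there is $\lambda\in(0,w)$ such that no point of $Q$ has more than $\theta$ coordinates $\ge\lambda$. Let $Q_I$ be the projection to $\R^J$ of $\{a\in Q:a_i\ge\lambda\text{ for all }i\in I\}$. Call $I$ \emph{admissible} if $Q_I\ne\emptyset$ and there is $v\in\cL(\C^J)$ with
$$v\le\A_Iu,\qquad v\le H_{Q_I}+O(1).$$
The empty set is admissible, and an admissible set has at most $\theta$ elements. Take a maximal admissible $I$ and a corresponding $v$. It is enough to show that $v$ has degree at most $\lambda$ in every variable, since then $e^{-c\A_Iu}\le e^{-cv}\in L^1_{loc}$ for all $0<c<1/\lambda$.

Suppose not. Then for some $j\in J$, writing $z_J=(z_j,z')$, there is $z'_0$ such that $dd^cv(\cdot,z_0')$ has mass greater than $\lambda$. Let $m(x,z')$ be the mean of $v$ over the circle $|z_j|^2=4e^x$, and set
$$v'(z')=\inf_{x>0}\big(m(x,z')-\lambda x\big).$$
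The convex function $m(\cdot,z_0')$ has slope greater than $\lambda$ at $+\infty$, so $v'(z'_0)$ is finite. By (iii), $v'$ is psh. Letting $x\to0$ gives $v'\le\A_jv\le\A_{I\cup\{j\}}u$. Moreover
$$v'(z')\le\inf_{x>0}\,\max_{a\in Q_I}\Big((a_j-\lambda)x+\sum_{i\in J\setminus\{j\}}a_i\log|z_i|^2\Big)+O(1).$$
By the minimax theorem we may exchange the infimum and the maximum. The infimum is then $-\infty$ unless $a_j\ge\lambda$. Since $v'\not\equiv-\infty$, it follows that $Q_{I\cup\{j\}}\neq\emptyset$ and $v'\le H_{Q_{I\cup\{j\}}}+O(1)$. So $I\cup\{j\}$ is admissible, a contradiction.
\end{proof}

\sect{Proof of Theorem 1}
Let $E$ be the proper transform of the line $Z_0=0$, and $\tau$ the involution exchanging $Z_1$ and $Z_2$. We use three charts isomorphic to $\C^2$, in which $\omega=dd^c\rho$:
$$\begin{array}{lll}
U_0:&[1,z_1,z_2],&e^\rho=(1+|z_1|^2+|z_2|^2)(1+|z_1|^2)(1+|z_2|^2),\\[2pt]
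U_1:&[\xi,\xi\eta,1],&e^\rho=(1+|\xi|^2+|\xi\eta|^2)(1+|\xi|^2)(1+|\eta|^2),\\[2pt]
U_2:&[zy,y,1],&e^\rho=(1+|y|^2+|zy|^2)(1+|z|^2)(1+|zy|^2).
\end{array}$$
For $\varphi\in P(M,\omega)$ put $u=\varphi+\rho\le\rho$. In $U_0$ and $U_1$, the function $u$ has degree at most $2$ in both variables. By (i), its mean over any fixed torus is bounded below independently of $\varphi$. The charts $U_0,U_1,\tau U_1$ cover $M\setminus E$. So Lemma \ref{fubini}, applied to dilates of $u$, gives
\begin{equation}\label{offE}
\Vol(K\cap\{\varphi<-t\})\le C_K(1+t)e^{-t/2}
\end{equation}
for every compact $K\subset M\setminus E$, uniformly in $\varphi$.

In $U_2$ we have $E=\{z=0\}$, and $u$ has degree at most $3$ in $z$ and at most $2$ in $y$. For $0<\delta\le1$ let $T_\delta=\{|z|\le\delta,\ |y|\le1\}$. Since $\tau(z,y)=(zy,1/y)$, the set $T_\delta\cup\tau T_\delta$ is a neighborhood of $E$.

Let $\varphi_0=\log(|Z_0|^6/\Pi)\in P_G(M,\omega)$. This is the function used in \cite{S1} to prove $\alpha_G\le\frac13$. In $U_2$,
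$$u_0:=\varphi_0+\rho=3\log|z|^2+2\log|y|^2.$$

\begin{lemma}\label{unique}
If $\varphi\in P(M,\omega)$ and $\varphi\ne\varphi_0$, then $e^{-c\varphi}\in L^1(M)$ for some $c>\frac13$.
\end{lemma}

\begin{proof}
In $U_2$ let $m(z)=\A_yu$, which has degree at most $3$. Suppose that $dd^cm$ has mass $3$ at $z=0$. Then $m=3\log|z|^2+\text{const}$ by \eqref{riesz}. By \eqref{upper} in the variable $y$, the function $u-3\log|z|^2$ is locally bounded above, so it extends to a psh function on $\C^2$. It is at most $\rho-3\log|z|^2$, which tends to $2\log|y|^2$ as $z\to\infty$ for fixed $y\ne0$. By Liouville's theorem it is a function $v(y)$ of $y$ alone, and $v\le2\log|y|^2$. Then $v-2\log|y|^2$ is subharmonic and bounded above on $\C^*$, hence constant. Thus $\varphi=\varphi_0$, contrary to assumption.

The mass at $0$ is therefore less than $3$. Hence $e^{-cm}$ is integrable near $0$ for some $c\in(\frac13,\frac12)$. Lemma \ref{one} in the variable $y$ gives $\int_{|y|\le1}e^{-cu}\le Ce^{-cm(z)}$. So $e^{-c\varphi}$ is integrable on $T_\delta$ for small $\delta$. The same argument applies to $\varphi\circ\tau$, and \eqref{offE} handles the rest of $M$.
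\end{proof}

\noindent{\bf Proof of the theorem.}
In $U_2$ write $\omega^2=f(z,y)\,dA(z)\,dA(y)$, where $dA$ is area and $f=\frac2{\pi^2}\det(\rho_{i\bar j})$. With $s=|y|^2$,
$$\rho=\log(1+s)+|z|^2\Big(\frac s{1+s}+1+s\Big)+O(|z|^4),\qquad f(0,y)=\frac2{\pi^2}\Big(\frac s{(1+s)^3}+\frac1{1+s}\Big).$$
Define
\begin{align*}
\kappa&=\pi\int_{|y|\le1}|y|^{-4/3}e^{\rho(0,y)/3}f(0,y)\,dA(y)\\
&=2\int_0^1\Big(s^{1/3}(1+s)^{-8/3}+s^{-2/3}(1+s)^{-2/3}\Big)ds.
\end{align*}
The substitution $s\mapsto1/s$ shows that $\kappa$ is the integral of the bracket over $(0,\infty)$. In terms of the beta function,
$$\kappa=B(\tfrac43,\tfrac43)+B(\tfrac13,\tfrac13)=\tfrac{11}{10}B(\tfrac13,\tfrac13).$$
So the constant in the theorem is $2\kappa$.

Let $t_\nu\to\infty$ and $\varphi_\nu\in P(M,\omega)$. We show that
$$\limsup e^{t_\nu/3}\Vol\{\varphi_\nu<-t_\nu\}\le2\kappa.$$
By (i) we may assume $\varphi_\nu\to\varphi$ in $L^1$. If $\varphi\ne\varphi_0$, then Lemma \ref{unique} and (ii) bound $\int e^{-c\varphi_\nu}\omega^2$ for some $c>\frac13$ and all large $\nu$. In that case the upper limit is $0$.

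Suppose $\varphi=\varphi_0$. Let $\rho_\delta(y)$ and $f_\delta(y)$ be the maxima of $\rho$ and $f$ over $|z|\le\delta$. On $T_\delta\cap\{\varphi_\nu<-t_\nu\}$ we have $u_\nu<\rho_\delta(y)-t_\nu$. Lemma \ref{one} in the variable $z$ gives
$$e^{t_\nu/3}\Vol(T_\delta\cap\{\varphi_\nu<-t_\nu\})\le4\pi\int_{|y|\le1}f_\delta\,e^{\rho_\delta/3}\,e^{-\A_zu_\nu/3}\,dA(y).$$
Now $\A_zu_0=3\log4+2\log|y|^2$, so $e^{-c'\A_zu_0}$ is locally integrable for $c'<\frac12$. By Lemma \ref{cont}, the upper limit of the right side is at most
$$\pi\int_{|y|\le1}f_\delta\,e^{\rho_\delta/3}|y|^{-4/3}dA(y),$$
and this tends to $\kappa$ as $\delta\to0$. The same holds on $\tau T_\delta$. By \eqref{offE}, the rest of $M$ contributes $0$. This proves the upper bound.

Conversely, take $\varphi_0$ itself. For fixed $y\neq0$, the slice of $\{\varphi_0<-t\}$ near $z=0$ is given by $|z|^2<e^{-t/3}|y|^{-4/3}e^{\rho(z,y)/3}$. Apply Fatou's lemma on $T_1\cap\{|y|<1\}$ and on its image under $\tau$, which are disjoint. We get
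$$\liminf_{t\to\infty} e^{t/3}\Vol\{\varphi_0<-t\}\ge2\kappa.$$
This proves the statement about $V_G$. The statement about $I_G$ follows from
\begin{equation}\label{layer}
\int_Me^{-c\varphi}\omega^n=\Vol(M)+c\int_0^\infty e^{ct}\Vol\{\varphi<-t\}\,dt,
\end{equation}
using $V(t)$ for the upper bound and $\varphi_0$ for the lower bound.\qed

\sect{Proof of Theorem 2}
By \eqref{change} we may assume that $\omega$ is $T$-invariant. We recall the standard description of $M$ \cite{F,G}. Each fixed point is the origin of a chart $\C^n$ whose coordinate hyperplanes are $n$ of the invariant divisors, say $D_1,\dots,D_n$. The polydiscs $\Delta^n$ of these finitely many charts cover $M$. The map $a\mapsto(a_1,\dots,a_n)$ identifies $\cD$, the polytope of the trivial group, with the moment polytope $Q$. In the chart, $\omega=dd^c\rho$ with $\rho$ smooth and $T$-invariant, and $\rho-H_Q$ is bounded.

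For $a\in\cD$, let $\varphi_a\in P(M,\omega)$ be the unique solution of $\omega+dd^c\varphi_a=\sum a_i[D_i]$. It is $G$-invariant if $a\in\cD_G$. In the chart,
\begin{equation}\label{phia}
\varphi_a=\sum_{i=1}^na_i\log|z_i|^2-\rho+c(a).
\end{equation}
The constants $c(a)$ are bounded, because $\sup\varphi_a=0$ and $\rho-H_Q$ is bounded.

\begin{lemma}\label{inv}
Suppose $G\supset T$. There is a constant $C$ such that every $\varphi\in P_G(M,\omega)$ satisfies $\varphi\ge\varphi_b-C$ on the open orbit for some $b\in\cD_G$.
\end{lemma}

\begin{proof}
On the open orbit, $\varphi+\rho$ is a convex function of $x=(\log|z_i|^2)\in\R^n$. Its value at $x=0$ is bounded below uniformly, by (i). Let $a$ be a subgradient at $0$. Then $a\in Q$, since $\varphi+\rho\le H_Q+O(1)$. By \eqref{phia}, $\varphi\ge\varphi_a-C$.

The group $G$ preserves the open orbit and permutes the $D_i$, so it permutes the functions $\varphi_a$. Average the inequality over $G$. By \eqref{phia}, the average of $\varphi_a$ differs by a bounded constant from $\varphi_b$, where $b\in\cD_G$ is the average of $a$.
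\end{proof}

\noindent{\bf Proof of the theorem.}
We begin with the upper bound for the trivial group. If it fails, there are $\varphi_\nu\in P(M,\omega)$ and $t_\nu\ge0$ such that, in one of the charts,
\begin{equation}\label{fail}
\frac{|\Delta^n\cap\{\varphi_\nu<-t_\nu\}|}{(1+t_\nu)^{\theta-1}e^{-t_\nu/w}}\longrightarrow\infty.
\end{equation}
By (i) we may assume $\varphi_\nu\to\varphi\in P(M,\omega)$. Normalize $\rho$ so that $\rho\le0$ on $(2\Delta)^n$, and put $u_\nu=\varphi_\nu+\rho$ and $u=\varphi+\rho$. These functions are at most $H_Q+O(1)$, with $Q\subset[0,w]^n$. So they have degree at most $w$ in each variable.

The divisors $D_1,\dots,D_n$ have a common point. Hence no point of $Q$ has more than $\theta$ coordinates equal to $w$. Let $I$ be the set given by Lemma \ref{select} for the limit $u$. By Lemma \ref{cont}, the integrals $\int_{\Delta^J}e^{-\A_Iu_\nu/w}$ are bounded for large $\nu$. On $\Delta^n$ we have $u_\nu\le\varphi_\nu$. So Lemma \ref{fubini}, applied to $u_\nu$ with $d=w$ and $k=\theta$, contradicts \eqref{fail}.

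Next let $G\supset T$. By Lemma \ref{inv} and \eqref{phia}, in each polydisc $\Delta^n$ we have almost everywhere
$$\varphi\ge u_b-C,\qquad u_b=\sum_{i=1}^nb_i\log|z_i|^2,\qquad b\in\cD_G.$$
By compactness of $\cD_G$, there is $\lambda<w$ such that $I=\{i\le n:b_i>\lambda\}$ has at most $\theta$ elements for every $b\in\cD_G$. Then $\int_{\Delta^J}e^{-\A_Iu_b/w}$ is bounded independently of $b$. Lemma \ref{fubini} again gives the upper bound.

Conversely, choose $a\in\cD_G$ and $\theta$ divisors with a common point and with coefficient $w$ in $a$. Their intersection contains a fixed point. In its chart we may call them $D_1,\dots,D_\theta$. Then $\varphi_a\le w\log|z_1\cdots z_\theta|^2+C$ on $\Delta^n$. For $s\ge0$,
$$|\{z\in\Delta^n:|z_1\cdots z_\theta|^2<e^{-s}\}|=\pi^ne^{-s}\sum_{l=0}^{\theta-1}\frac{s^l}{l!}.$$
So the single function $\varphi_a$ gives the lower bound for all $t$. The two integral statements follow by integrating the distribution function, as in \eqref{layer}.\qed

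\sect{Proof of Theorem 3}
We construct a family of polarized surfaces on which $\alpha$ takes one value at very general points and smaller values on a dense set. The surfaces required will be very general members which are extremely close to special ones.

Let $Z$ be a Halphen surface of index $3$ without $(-2)$-curves, obtained by blowing up nine points of a smooth plane cubic \cite[\S2]{CD}. The pencil $|-3K_Z|$ defines an elliptic fibration $f:Z\to CP^1$. It has one multiple fiber $3B$, where $B$ is the proper transform of the cubic. The other fibers are reduced and irreducible of arithmetic genus one, so their points have multiplicity at most $2$. Let $g:Z\to CP^1$ be given by the lines through one of the nine points. It has degree $6$ on the fibers of $f$. Hence $q=(f,g):Z\to CP^1\times CP^1$ is finite of degree $6$.

Fix a smooth curve $\Gamma$ of bidegree $(2,2)$ that is not contained in the branch locus of $q$. Let $U\subset\Gamma^9$ be a small ball of configurations $p=(p_1,\dots,p_9)$ with the following properties. The $p_i$ lie outside the branch locus, their first coordinates are distinct, and the fibers of $f$ over these coordinates are reduced and smooth.

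Let $S_p$ be the blow-up of $CP^1\times CP^1$ at the $p_i$. Let $M_p$ be the blow-up of $Z$ at their $54$ preimages. Then $M_p$ is a blow-up of $CP^2$ at $63$ points, and $q$ lifts to a finite map $\pi:M_p\to S_p$ of degree $6$.

On $S_p$, let $F_1,F_2$ be the fiber classes of the two projections and $e_i$ the exceptional curves. Let $C=2F_1+2F_2-\sum e_i=-K_{S_p}$ be the proper transform of $\Gamma$, so that $C^2=-1$. Note that $\pi^*F_1\sim3B$. Put
$$H=F_1+2C,\qquad W_0=e_1-e_2,\qquad N=\tfrac1{\sqrt2}H+W_0.$$
The classes $C,H,W_0$ are mutually orthogonal, with $H^2=4$ and $W_0^2=-2$. Thus $N^2=N\cdot C=0$. Also $N\cdot F_1>0$ and $N\cdot F_2>0$, so $N$ lies in the closure of the positive cone. Put
$$L=60F_1+2C+W_0,\qquad x_0=60-\tfrac1{\sqrt2},$$
so that
\begin{equation}\label{thr}
L-x_0F_1=N+(2-\sqrt2)C.
\end{equation}

The class $L=59F_1+2C+e_1+(F_1-e_2)$ is effective. We have $L\cdot C=118$, $L\cdot F_1=4$ and $L\cdot e_i\in\{1,2,3\}$. So $L$ is positive on $C$ and on every component of a fiber of the first projection. Every other curve meets $F_1$ positively. By Nakai's criterion $L$ is ample, and so is $\pi^*L$.

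\begin{lemma}\label{jump}
{\rm(a)} $N$ is nef for all $p$ outside a countable union of proper analytic subsets of $U$.

{\rm(b)} $N$ is big for all $p$ in a dense subset of $U$.
\end{lemma}

\begin{proof}
(a) Let $R$ be an irreducible curve with $N\cdot R<0$. Then $R\ne C$, and $R^2<0$ by the Hodge index theorem. By adjunction, $(R^2,R\cdot C)$ is $(-1,1)$ or $(-2,0)$.

In the first case, $R+C$ is effective with square $0$. Then $N\cdot R=N\cdot(R+C)\ge0$, a contradiction.

In the second case, $R$ is disjoint from $C$, so $\cO_C(R)$ is trivial. Write $R=aF_1+bF_2-\sum m_ie_i$. If all $m_i$ vanish, then $R=\pm(F_1-F_2)$, which is not effective. Otherwise the relation $\cO_\Gamma(a,b)\cong\cO_\Gamma(\sum m_ip_i)$ confines $p$ to a proper analytic subset. There are countably many such relations.

(b) Take positive integers with $b^2-2a^2=1$, and set $W=aH+bW_0$. Then
$$W^2=-2,\qquad W\cdot C=0,\qquad W\cdot N=2(\sqrt2a-b)<0.$$
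The coefficient of $e_3$ in $W$ is $-2a$. So, with the other points fixed, the $p_3\in\Gamma$ for which $\cO_C(W)$ is trivial form a coset of the $2a$-torsion subgroup. Since $a$ can be arbitrarily large, the configurations $p$ for which this happens for some $(a,b)$ are dense in $U$.

For such $p$ the class $W$ is effective, by a standard argument for anticanonical surfaces. Indeed $W\cdot F_2=5a>0$, so neither $-W$ nor $K-W$ is effective, where $K=K_{S_p}$. Hence $H^2(W+K)=H^2(W)=0$. The sequence
$$0\to\cO(W+K)\to\cO(W)\to\cO_C\to0$$
then gives $h^1(W)\ge h^1(\cO_C)=1$. By Riemann-Roch $\chi(W)=0$, so $h^0(W)\ge1$.

For small $\varepsilon>0$, the class $N-\varepsilon W$ has positive square and meets $F_2$ positively. So it is big, and therefore $N$ is big.
\end{proof}

\begin{lemma}\label{alpha}
If $N$ is nef, then $\alpha(M_p,\pi^*L)=\alpha_0:=1/(3x_0)$.
\end{lemma}

\begin{proof}
By Demailly's theorem \cite[Theorem A.3]{CS}, $\alpha$ is the infimum of the log canonical thresholds of the effective $\Q$-divisors $D\sim_\Q\pi^*L$. By \eqref{thr}, $L-xF_1$ is big for $0\le x<x_0$. Since $\pi^*F_1\sim3B$, this gives $\alpha\le\alpha_0$.

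We must show that $(M_p,\alpha_0D)$ is log canonical for each such $D$. First, if $\pi^*(L-xF_1)$ is numerically equivalent to an effective divisor, then $x\le x_0$. To see this, intersect with the nef class $\pi^*N$ and use \eqref{thr}.

Write $D=dB+D'$ with $B\not\subset\operatorname{Supp}D'$. Then $d\le3x_0$, and $D'\cdot B=\frac13\cdot6\cdot4=8<3x_0$. By inversion of adjunction \cite[Theorem 5.50]{KM}, $(M_p,B+\alpha_0D')$ is log canonical near $B$. Hence so is $(M_p,\alpha_0D)$.

Now let $o\notin B$, and let $\Phi$ be the fiber of $M_p\to CP^1$ through $o$. Write $D=D_\Phi+D'$, where $D_\Phi$ is supported on $\Phi$ and $D'$ contains no component of $\Phi$. Then $D'\cdot\Phi=24$, so $\mult_oD'\le24$. If $\Phi$ is irreducible, then $D_\Phi=d\Phi$ with $d\le x_0<60$, and $\mult_oD\le144$.

Otherwise $\Phi=R+R_1+\dots+R_6$. Here $R$ is smooth, and the $R_j$ are disjoint $(-1)$-curves, each meeting $R$ transversally once. Write $D_\Phi=rR+\sum r_jR_j$. Intersecting with the nef class $\pi^*F_2$ gives $6r\le6\,L\cdot F_2$, so $r\le64$. Next,
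$$0<D\cdot R_j=r-r_j+D'\cdot R_j\le88-r_j.$$
Hence $\mult_oD\le64+88+24=176$.

In both cases $\mult_oD<3x_0$, since $3x_0>177$. So $(M_p,\alpha_0D)$ is log canonical at $o$.
\end{proof}

\noindent{\bf Proof of the theorem.}
The surfaces $M_p$ form a smooth family, on which $\pi^*L$ is relatively ample. After shrinking $U$, choose a smooth trivialization of the family and K\"ahler forms $\omega_p\in c_1(\pi^*L)$ depending smoothly on $p$. Let $V_p$ be the function $V$ of $(M_p,\omega_p)$.

For fixed $t$, the function $p\mapsto V_p(t)$ is lower semicontinuous. Indeed, by (iv) it is a supremum over smooth strictly $\omega_p$-psh functions, and each of these remains strictly psh for nearby parameters. Consequently the sets
$$U_k=\{p\in U:\ V_p(t+k)>k\,e^{-\alpha_0t+\ell(t)}\text{ for some }t>k\},\qquad k=1,2,\dots,$$
are open.

Suppose that $N$ is big on $S_p$. By \eqref{thr}, $L-xF_1$ is big for some rational $x>x_0$. So some effective $D\sim_\Q\pi^*L$ contains $B$ with coefficient at least $3x$. The normalized potential of $D$ shows that $V_p(t)\ge c\,e^{-t/(3x)}$ for some $c>0$ and all $t\ge0$. Since $1/(3x)<\alpha_0$ and $\ell(t)=o(t)$, the point $p$ lies in every $U_k$. By Lemma \ref{jump}(b), each $U_k$ is dense.

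By Baire's theorem and Lemma \ref{jump}(a), there is $p\in\bigcap_kU_k$ for which $N$ is nef. By Lemma \ref{alpha}, $\alpha(M_p,\pi^*L)=\alpha_0$. Let $\omega'$ be any K\"ahler form in $c_1(\pi^*L)$. For large $k$, \eqref{change} gives $V_{\omega'}(t)\ge C^{-1}V_p(t+k)$ for all $t$. Hence $e^{\alpha_0t-\ell(t)}V_{\omega'}(t)>k/C$ for some $t>k$. Letting $k\to\infty$ proves the theorem.\qed

\end{document}
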